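\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{propdfn}[thm]{Proposition-definition}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\numberwithin{equation}{subsection}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\biext}{Biext}

\newcommand{\gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\gmeta}{\mathbf{G}_{\mathrm{m},\eta}}
\newcommand{\gmlog}{\mathbf{G}_{\mathrm{m,log}}}
\newcommand{\kpl}{\mathrm{kpl}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Prolongation of biextensions in the log flat topology: an elementary proof}
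\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Over a discrete valuation ring, Gillibert proved that extensions and biextensions by $\gm$ of the generic fibres of smooth commutative group schemes of finite type have unique prolongations in the Kummer log flat topology. We give a direct proof. A generic section of a logarithmic $\gm$-torsor has a rational order of vanishing along the special fibre, and the theorem comes down to the fact that a symmetric $\Q$-valued cocycle on a torsion group is a coboundary in exactly one way. The component group only needs to be torsion.

\medskip

\begin{center}
\textbf{R\'esum\'e}
\end{center}

Nous donnons une preuve \'el\'ementaire du th\'eor\`eme de Gillibert sur le prolongement des extensions et biextensions par $\gm$ en topologie Kummer log plate. Elle repose sur l'ordre d'annulation rationnel d'une section g\'en\'erique, et vaut d\`es que le groupe des composantes est de torsion.
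\end{abstract}


\section{Introduction}

Let $S$ be the spectrum of a discrete valuation ring, with generic point $\eta$ and closed point $s$. Consider two smooth commutative $S$-group schemes $P$ and $Q$, with component groups $\Phi=P_s/P_s^0$ and $\Psi=Q_s/Q_s^0$. A biextension of $(P_\eta,Q_\eta)$ by $\gm$ need not come from an fppf biextension of $(P,Q)$. Grothendieck \cite[VIII, 7.1]{gro7} measured the failure by a pairing $\Phi\times\Psi\to\Q/\Z$. Gillibert \cite{gil} discovered that the obstruction disappears when $S$ is given its canonical log structure and the fppf topology (pl) is replaced by the Kummer log flat topology (kpl).

The purpose of this note is to give a simple proof of his result, in the following form (see Theorem \ref{main}).

\begin{mainthm}
\begin{enumerate}
\item[$(i)$] If $\Phi$ is torsion, restriction to $\eta$ gives an isomorphism
$$
\ext^1_{\kpl}(P,\gm)\xrightarrow{\ \sim\ } \ext^1_{\pl}(P_{\eta},\gmeta).
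$$
\item[$(ii)$] If $\Phi$ or $\Psi$ is torsion, restriction to $\eta$ gives an isomorphism
$$
\biext^1_{\kpl}(P,Q;\gm)\xrightarrow{\ \sim\ } \biext^1_{\pl}(P_{\eta},Q_{\eta};\gmeta).
$$
\end{enumerate}
\end{mainthm}

The hypotheses hold for groups of finite type. The statement contains all of \cite[Th\'eor\`eme 4.1.1]{gil} and slightly more: there, torsion gives injectivity, and bijectivity is proved when the component group is killed by a positive integer.

The only earlier proof we know is that of \cite{gil}. It compares the log flat site with the smooth site by way of the sheaf $\gmlog$. Its ingredients include Kato's computation of the first higher direct image of $\gm$, his logarithmic Hilbert 90 and Kummer sequence, the comparison of flat and \'etale cohomology, the vanishing theorem \cite[VIII, 5.5]{gro7}, and the description of biextensions by a derived tensor product.

None of these is needed here. We use only basic facts about Kummer coverings, which show that a logarithmic $\gm$-torsor locally becomes an ordinary one after a root of the uniformizer is extracted. A generic section therefore has a rational order along the special fibre, and it extends exactly when that order is zero. To prolong an extension, we prolong its torsor in any way. The order of the group law is then a cocycle on $\Phi$ with values in $\Q$, hence a coboundary, and a twist removes it. The argument allows a smooth scheme of parameters, so the case of biextensions follows formally.

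Several of these ideas have earlier sources. The reduction to root coverings is Kato's \cite{kato}. The link between logarithmic torsors and divisors with rational coefficients is due to Gillibert \cite[Th\'eor\`eme 3.1.3]{gil}, who derives it from Kato's cohomological theorems. Adjusting a line bundle by a vertical divisor so that a group law extends goes back to Grothendieck \cite[VIII, \S7]{gro7}, and is done explicitly for Jacobians by Edixhoven and Lido \cite[\S6.7]{el}. For abelian varieties, rational coefficients appear in the work of Moret-Bailly \cite[II.1.2, III.1.4]{mb} and in the canonical splittings of Mazur and Tate \cite[\S1]{mt}. In \cite[\S4.3]{gil}, the theorem is used to identify the logarithmic prolongation with Moret-Bailly's divisor. Our contribution is to go in the other direction: orders of vanishing can be obtained directly from the topology, and they suffice to prove the theorem.

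Section \ref{sorites} lists the facts we borrow from logarithmic geometry. Section \ref{bundles} defines the order of a generic section. The theorem is proved in Section \ref{applications}.


\section{Logarithmic sorites}
\label{sorites}

\subsection{Log schemes and torsors}

Write $S=\Spec(R)$. Let $\pi$ be a uniformizer and $\bar k$ an algebraic closure of the residue field. The log structure of $S$ has the chart $\mathbb{N}\to R$, $1\mapsto\pi$. Log schemes and their fibre products are taken in the fine and saturated category, and unmarked products are over $S$. A morphism is \emph{strict} if the log structure of its source is pulled back from its target. By an \emph{$S$-scheme} we mean a scheme over $S$, regarded as a strict log scheme over $S$.

A covering for the topology kpl is a jointly surjective family of morphisms that are log flat, of Kummer type and locally of finite presentation \cite[2.3]{kato}. We use two general facts.
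\begin{enumerate}
\item[(K1)] Representable functors are sheaves \cite[3.1]{kato}.
\item[(K2)] The members of a covering are open maps \cite[2.5]{kato}. A strict morphism is log flat if and only if it is flat \cite[end of \S1]{kato}.
\end{enumerate}
A covering of a scheme with trivial log structure is strict, so it is just an fppf covering. Restricting sheaves to $\eta$-schemes therefore takes torsors, extensions and biextensions to their fppf counterparts. We denote this operation by a subscript $\eta$.

Unless otherwise stated, \emph{torsor} means $\gm$-torsor for the topology kpl. Tensor products of torsors, and of their sections, are written as products. A \emph{generic section} of a torsor $L$ on $T$ is an element of $L(T_\eta)$.

\begin{lem}
\label{density}
Let $T$ be a log scheme over $S$ whose underlying scheme is flat over $R$, and let $L$ be a torsor on $T$. Then $L(T)\to L(T_\eta)$ is injective.
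\end{lem}

\begin{proof}
Two sections differ by a unit of $\mathcal{O}(T)$, and $\mathcal{O}(T)\to\mathcal{O}(T_\eta)$ is injective.
\end{proof}

\subsection{Roots of the uniformizer}

For $n\geq1$, the ring $R_n=R[t]/(t^n-\pi)$ is a discrete valuation ring with uniformizer $t$, which we also write $\pi^{1/n}$. Let $S_n$ be its spectrum, with the log structure given by $1\mapsto t$. When $n$ divides $n'$, we map $S_{n'}$ to $S_n$ by $\pi^{1/n}\mapsto(\pi^{1/n'})^{n'/n}$. Thus for $q\in\frac1n\Z$ we have a unit $\pi^q$ on the generic fibre of $S_n$, compatible with changing $n$.

For an $S$-scheme $X$, put $X_n=X\times S_n$. Its underlying scheme is $X\otimes_RR_n$. Above each $x\in X_s$ lies a single point $x_n$ of $X_n$. As $X_n\to X$ is finite, the sets $U_n$, for $U$ an open neighbourhood of $x$ in $X$, form a basis of neighbourhoods of $x_n$. We need two more facts.
\begin{enumerate}
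\item[(K3)] The map $S_n\to S$ is a covering, and the action $t\mapsto\zeta t$ of $\mu_n$ gives an isomorphism $\mu_n\times S_n\simeq S_n\times S_n$ \cite[2.2 and proof of 2.5]{kato}. In other words, $S_n$ is a $\mu_n$-torsor over $S$.
\item[(K4)] If $T\to X$ is of Kummer type and $T$ is quasi-compact, then $T\times_XX_n\to X_n$ is strict for some $n$ \cite[2.7 (2) and its proof]{kato}.
\end{enumerate}
The reason for (K4) is short. \'Etale locally near $T_s$, the log structure of $T$ is generated by one element $\tau$, with $\tau^e$ a unit times $\pi$. Take for $n$ a common multiple of the finitely many exponents $e$. After base change, $\tau/\pi^{1/e}$ is a unit by saturation, because its $e$-th power is one.

\begin{lem}
\label{roots}
Let $L$ be a torsor on an $S$-scheme $X$, and let $x\in X_s$. Then $L(U_n)\neq\emptyset$ for some open neighbourhood $U$ of $x$ in $X$ and some $n\geq1$.
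\end{lem}

\begin{proof}
In a covering that trivializes $L$, choose a member $T\to X$ whose image contains $x$. By (K2) we may shrink $T$ and $X$ so that $T$ is affine and $T\to X$ is surjective. For $n$ as in (K4), the covering $T\times_XX_n\to X_n$ is strict, hence fppf. So the restriction of $L$ to log schemes strict over $X_n$ is an ordinary fppf $\gm$-torsor. By descent of line bundles, it is trivial on a Zariski neighbourhood of $x_n$.
\end{proof}


\section{Logarithmic line bundles on smooth schemes}
\label{bundles}

In this section $X$ is a smooth $S$-scheme, not necessarily quasi-compact or separated. Let $V(X)$ be the group of locally constant functions $X_s\to\Q$. One may think of them as vertical divisors with rational coefficients.

\subsection{Rational orders of vanishing}

\begin{propdfn}
\label{order}
Let $\sigma$ be a generic section of a torsor $L$ on $X$, and let $x\in X_s$. There is a unique $q\in\Q$ with the following property: for some open neighbourhood $U$ of $x$ in $X$ and some $n\geq1$ with $nq\in\Z$, the section $\pi^{-q}\sigma$ over $(U_n)_\eta$ extends to $U_n$.

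We put $v(\sigma)(x)=q$ and call $v(\sigma)$ the \emph{order} of $\sigma$. It belongs to $V(X)$, and
\begin{equation}
\label{rules}
v(\sigma\sigma')=v(\sigma)+v(\sigma'),\qquad v(f^*\sigma)=v(\sigma)\circ f_s
\end{equation}
for any generic section $\sigma'$ of a torsor on $X$ and any morphism $f:X'\to X$ of smooth $S$-schemes.
\end{propdfn}

\begin{proof}
Choose $e\in L(U_n)$ by Lemma \ref{roots}, and write $\sigma=ge$ with $g$ a unit on $(U_n)_\eta$. Let $A$ be the local ring of $X_n$ at $x_n$, and $t=\pi^{1/n}$. Since $X_n$ is smooth over $R_n$, both $A$ and $A/tA$ are regular local rings. So $t$ is a prime element of the noetherian domain $A$, and in $A[1/t]$ we have $g=t^au$ with $a\in\Z$ and $u\in A^\times$. After shrinking $U$, this equality holds with $u$ a unit on $U_n$. Thus $q=a/n$ has the required property.

If $q'$ also has it, we may use the same $U$ and $n$ for both. Then $\pi^{q-q'}$ is a unit at $x_n$, so $q=q'$. Finally, the defining property is preserved by moving $x$ in $U_s$, by products and by pull-back. This gives the other assertions.
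\end{proof}

\subsection{Prolongation of sections and torsors}

\begin{prop}
\label{dictionary}
\begin{enumerate}
\item[$(a)$] A generic section $\sigma$ of a torsor $L$ on $X$ extends to $X$ if and only if $v(\sigma)=0$. It then extends uniquely.
\item[$(b)$] Every $b\in V(X)$ is the order of a generic section of some torsor on $X$.
\item[$(c)$] Every fppf $\gm$-torsor on $X_\eta$ is the restriction of a torsor on $X$.
\end{enumerate}
\end{prop}

\begin{proof}
$(a)$ Necessity is clear, and uniqueness is Lemma \ref{density}. Suppose that $v(\sigma)=0$. By uniqueness we may work locally near a point of $X_s$, and so assume that $\sigma$ extends to $e\in L(X_n)$. By (K3) we have $X_n\times_XX_n\simeq\mu_n\times X_n$, which is flat over $R$. The two pull-backs of $e$ to this log scheme agree on the generic fibre, where both come from $\sigma$. They are therefore equal by Lemma \ref{density}, and $e$ descends to a section over $X$ extending $\sigma$.

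$(b)$ First let $X=S$. Push the $\mu_n$-torsor $S_n$ out along $\mu_n\subset\gm$. We get a torsor $N$ and a $\mu_n$-equivariant map $e:S_n\to N$, which we view as an element of $N(S_n)$. The action of $\zeta\in\mu_n$ multiplies both $e$ and the function $\pi^{1/n}$ by $\zeta$. Hence $\pi^{-1/n}e$ descends to a generic section of $N$, of order $-1/n$. Taking integer powers and varying $n$, we obtain for every $q\in\Q$ a torsor $N_q$ on $S$ with a generic section $\nu_q$ of order $q$.

In general, the open sets $X_\eta\cup b^{-1}(q)$, for $q\in\Q$, cover $X$, and any two of them meet in $X_\eta$. Pull $N_q$ back to the open set indexed by $q$, and glue these torsors over $X_\eta$ by identifying the sections $\nu_q$. The resulting generic section has order $b$.

$(c)$ The scheme $X$ is regular, and we may assume it connected. The given torsor comes from a line bundle $\mathcal{O}(D)$ on $X_\eta$. The closure of $D$ is a Weil divisor on $X$, locally finite because $X_\eta\to X$ is quasi-compact. It is Cartier by regularity, and its line bundle gives the required torsor.
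\end{proof}


\section{Applications to group schemes}
\label{applications}

\subsection{Prolongation of extensions and biextensions}

Let $P$ and $Q$ be smooth commutative $S$-group schemes, and let $\Phi=P_s/P_s^0$ and $\Psi=Q_s/Q_s^0$. To say that $\Phi$ is torsion means that $\Phi(\bar k)$, the group of connected components of $P_{\bar k}$, is a torsion group.

\begin{thm}
\label{main}
\begin{enumerate}
\item[$(i)$] If $\Phi$ is torsion, restriction is an equivalence from the category of {\rm kpl} extensions of $P$ by $\gm$ to that of fppf extensions of $P_\eta$ by $\gmeta$.
\item[$(ii)$] If $\Phi$ or $\Psi$ is torsion, restriction is an equivalence from the category of {\rm kpl} biextensions of $(P,Q)$ by $\gm$ to that of fppf biextensions of $(P_\eta,Q_\eta)$ by $\gmeta$.
\end{enumerate}
\end{thm}

Passing to isomorphism classes gives the theorem of the introduction. Since $P$ and $Q$ play symmetric roles in $(ii)$, we assume for the rest of this subsection that $\Phi$ is torsion.

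Let $Y$ be a smooth $S$-scheme. It serves as a scheme of parameters, and we omit its coordinate from formulas. For a function $b\in V(P\times Y)$ and a torsor $L$ on $P\times Y$, define a function $\delta b\in V(P^2\times Y)$ and a torsor $\delta L$ on $P^2\times Y$ by
$$
(\delta b)(x,x')=b(x)+b(x')-b(x+x'),\qquad (\delta L)_{x,x'}=L_x\,L_{x'}\,L_{x+x'}^{-1}.
$$
A section $\sigma$ of $L$ likewise gives a section $\delta\sigma$ of $\delta L$. For generic sections, \eqref{rules} shows that $v(\delta\sigma)=\delta v(\sigma)$.

Let $\E(Y)$ be the category of commutative kpl extensions of $P_Y$ by $\gm$ over $Y$, and $\E_\eta(Y)$ its fppf analogue over $Y_\eta$. We use the usual description of an extension as a torsor with a group law, valid in any topos \cite[VII, 1.1.6 and 1.2]{gro7}. An object of $\E(Y)$ is a pair $(L,\alpha)$, where $L$ is a torsor on $P\times Y$ and $\alpha$ is a section of $\delta L$ such that
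\begin{equation}
\label{law}
\begin{gathered}
\alpha(x,x')=\alpha(x',x),\\
\alpha(x,x')\,\alpha(x+x',x'')=\alpha(x,x'+x'')\,\alpha(x',x'').
\end{gathered}
\end{equation}
These are equalities of sections of torsors on $P^2\times Y$ and $P^3\times Y$. A morphism $(L,\alpha)\to(L',\alpha')$ is a section $\sigma$ of $L^{-1}L'$ with $\alpha'=\alpha\,\delta\sigma$. The category $\E_\eta(Y)$ has the same description on generic fibres.

We call a $\Q$-valued function a \emph{symmetric cocycle} if it satisfies \eqref{law}, written additively.

\begin{lem}
\label{cocycle}
Every symmetric cocycle $c\in V(P^2\times Y)$ equals $\delta b$ for a unique $b\in V(P\times Y)$.
\end{lem}

\begin{proof}
The special fibres are locally of finite type over the residue field, so locally constant functions on them are determined by their values at $\bar k$-points. Fix $y\in Y(\bar k)$. Being locally constant, $c$ induces a symmetric cocycle $c_y$ on the abstract group $\Phi(\bar k)$. The corresponding extension of abelian groups splits because $\Q$ is divisible. So $c_y=\delta b_y$ for some function $b_y:\Phi(\bar k)\to\Q$. If $n\geq1$ and $nx=0$ in $\Phi(\bar k)$, a telescoping sum gives
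$$
b_y(x)=\frac1n\sum_{i=1}^{n}c_y(x,ix).
$$
As $\Phi$ is torsion, this proves uniqueness. The right-hand side also defines a locally constant function of $(x,y)$ on the open subscheme $[n]^{-1}(P_s^0)\times Y_s$ of $(P\times Y)_s$. These open sets form a cover as $n$ varies. The functions agree on overlaps, since at $\bar k$-points they all equal $b_y(x)$. They glue to the required $b$.
\end{proof}

\begin{lem}
\label{families}
For every smooth $S$-scheme $Y$, the restriction functor $\E(Y)\to\E_\eta(Y)$ is an equivalence.
\end{lem}

\begin{proof}
\emph{Full faithfulness.} Let $(L,\alpha)$ and $(L',\alpha')$ be objects of $\E(Y)$, and let $\sigma$ be a morphism between their restrictions. Since $v(\alpha)=v(\alpha')=0$, taking orders in $\alpha'=\alpha\,\delta\sigma$ gives $\delta v(\sigma)=0$. The uniqueness in Lemma \ref{cocycle} forces $v(\sigma)=0$. So $\sigma$ extends uniquely to $P\times Y$ by Proposition \ref{dictionary} $(a)$, and the relation $\alpha'=\alpha\,\delta\sigma$ persists by Lemma \ref{density}.

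\emph{Essential surjectivity.} By Proposition \ref{dictionary} $(c)$, any object of $\E_\eta(Y)$ is isomorphic to one of the form $(L_\eta,\alpha)$, where $L$ is a torsor on $P\times Y$ and $\alpha$ is a generic section of $\delta L$. Taking orders in \eqref{law} shows that $v(\alpha)$ is a symmetric cocycle. Write $v(\alpha)=\delta b$ by Lemma \ref{cocycle}. Proposition \ref{dictionary} $(b)$ provides a torsor $N$ on $P\times Y$ with a generic section $\nu$ of order $-b$. The generic section $\alpha\,\delta\nu$ of $\delta(LN)$ has order zero, so it extends to a section $\alpha'$ over $P^2\times Y$. Both $\alpha$ and $\delta\nu$ satisfy \eqref{law} on the generic fibre, hence $\alpha'$ satisfies it by Lemma \ref{density}. Thus $(LN,\alpha')$ is an object of $\E(Y)$, and $\nu$ is an isomorphism from $(L_\eta,\alpha)$ to its restriction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
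Part $(i)$ is Lemma \ref{families} for $Y=S$.

For $(ii)$, recall that a biextension is a torsor on $P\times Q$ with two compatible partial group laws \cite[VII, 2.1]{gro7}. The first law makes it an object $E$ of $\E(Q)$. The second is an isomorphism
$$
\beta:\ p_1^*E\cdot p_2^*E\longrightarrow(p_1+p_2)^*E,
$$
where $p_1,p_2:Q^2\to Q$ are the projections. Compatibility of the two laws says exactly that $\beta$ is a morphism in $\E(Q^2)$. Commutativity and associativity of $\beta$ are equalities of morphisms in $\E(Q^2)$ and $\E(Q^3)$. A morphism of biextensions is a morphism in $\E(Q)$ that commutes with the second laws. The same description holds over $\eta$, and restriction commutes with products and pull-backs.

Now apply Lemma \ref{families} to the smooth schemes $Q$, $Q^2$ and $Q^3$. Given a biextension over $\eta$, its underlying object of $\E_\eta(Q)$ prolongs by essential surjectivity. Its second law prolongs by fullness, and stays commutative and associative by faithfulness. Similarly, a morphism between the restrictions of two biextensions prolongs uniquely to a morphism in $\E(Q)$, which commutes with the second laws by faithfulness over $Q^2$.
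\end{proof}

\subsection{Complements}

N\'eron models of abelian varieties are smooth and of finite type. We thus recover the application that motivates \cite{gil}.

\begin{cor}
Let $\mathcal{A}$ and $\mathcal{A}^t$ be the N\'eron models over $S$ of an abelian variety over $\eta$ and of its dual. The Weil biextension prolongs to a {\rm kpl} biextension of $(\mathcal{A},\mathcal{A}^t)$ by $\gm$, and the prolongation is unique up to a unique isomorphism.
\end{cor}

\begin{rmq}
The torsion hypothesis cannot be omitted. For the constant group $P=\Z$, an extension of $P$ by $\gm$ is the same as a torsor on the base, and every torsor on $\eta$ is trivial. But the torsor $N_{1/2}$ from the proof of Proposition \ref{dictionary} is nontrivial, since the generic sections of the trivial torsor on $S$ have integer order.
\end{rmq}


\end{document}
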